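# A SHORT PROOF OF THE RUBIN–SILVERBERG CRITERION FOR BOUNDED RANKS OF QUADRATIC TWISTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Rubin and Silverberg gave three series whose convergence detects a bound on the ranks of the quadratic twists of an elliptic curve. We give a shorter and more elementary proof of their theorem, valid for every elliptic curve over $\mathbf{Q}$.

## 1. Introduction

In this paper we simplify the proof of the main theorem of Rubin and Silverberg [6], which grew out of work of Gouvêa and Mazur [1]. The main observation is that the rational points of a single twist already supply enough shortest vectors of lattices to make the smallest of the three series diverge.

Let $f(x)=x^3+ax^2+bx+c\in\mathbf{Z}[x]$ have no repeated root. Write $E$ for the curve $y^2=f(x)$, and $E^{(D)}$ for its twist $Dy^2=f(x)$. Put
$$F(u,v)=v^4f(u/v),\qquad \Psi=\{(u,v)\in\mathbf{Z}^2:\gcd(u,v)=1,\ F(u,v)\neq0\},$$
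where $F$ is viewed as a binary quartic form. Let $s(n)$ be the square-free integer in the class of $n\in\mathbf{Q}^\times$ modulo squares. For $u/v$ in lowest terms, let $h(u/v)=\max\{1,\log\max(|u|,|v|)\}$. The first two series are
$$S_E(j,k)=\sum_{(u,v)\in\Psi}\frac{1}{|s(F(u,v))|^k\,h(u/v)^j},\qquad
R_E(j,k)=\sum_{(u,v)\in\Psi}\ \sum_{\substack{t\ge1\\ t^2\mid F(u,v)}}\frac{t^{2k}}{|F(u,v)|^k\,h(u/v)^j}.$$

Let $\mathcal{S}$ be the set of triples $(\alpha,d,d')$ in which $d,d'$ are coprime positive integers and $\alpha\in\mathbf{Z}/d^2\mathbf{Z}$ is a root of $f$. Each triple gives a lattice
$$\mathcal{L}_{\alpha,d,d'}=\{(u,v)\in\mathbf{Z}^2: u\equiv\alpha v \ (\mathrm{mod}\ d^2),\ \ v\equiv0\ (\mathrm{mod}\ d'^2)\}$$
of index $(dd')^2$ in $\mathbf{Z}^2$. Choose any non-zero vector $\omega_{\alpha,d,d'}$ of minimal length in it. The third series is
$$Q_E(j,k)=\sum_{\substack{(\alpha,d,d')\in\mathcal{S}\\ \omega_{\alpha,d,d'}\in\Psi}}\frac{(dd')^{2k}}{\max(1,\log dd')^j\,\|\omega_{\alpha,d,d'}\|^{4k}}.$$

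**Theorem 1** (Rubin–Silverberg). *For each real $j>0$, these seven conditions are equivalent:*

(a) *every $E^{(D)}(\mathbf{Q})$, for $D\in\mathbf{Z}-\{0\}$, has rank less than $2j$;*

(b) *$S_E(j,k)<\infty$ for some $k\ge1$;*

(c) *$S_E(j,k)<\infty$ for all $k\ge1$;*

(d) *$R_E(j,k)<\infty$ for some $k\ge1$;*

(e) *$R_E(j,k)<\infty$ for all $k\ge1$;*

(f) *$Q_E(j,k)<\infty$ for some $k\ge1$;*

(g) *$Q_E(j,k)<\infty$ for all $k\ge1$.*

The proof occupies §§2–5. The inequalities $Q_E\ll R_E\ll S_E$ are easy (§3). It therefore suffices to show that (a) makes $S_E$ converge (§§2 and 5), and that the failure of (a) makes $Q_E$ diverge (§4).

The only earlier proof we know is the one in [6]. It works back from $Q_E$ to $R_E$, then to $S_E$, and then to the ranks. This requires auxiliary series restricted to subsets of $\mathbf{R}$, an equidistribution theorem, Epstein sums over all the $\mathcal{L}_{\alpha,d,d'}$, a count of the roots of $f$ modulo $d^2$, and a separate estimate for the lattices whose shortest vector is not in $\Psi$. Proposition 6 replaces all of this by one translation and one $2\times2$ determinant.

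In §§2–3 we follow the ideas of [6], with full proofs, but we need neither reduction theory nor Mazur's torsion theorem. Both proofs use a twist of rank at least two. For this, [6] cites Mestre [4] when the modular invariant of $E$ is not $0$ or $1728$, and unpublished work otherwise. In §5 we give one construction for all $E$.

We use the Mordell–Weil theorem and the basic properties of the canonical height and the invariant differential [8]. In §5 we also use Néron's specialization theorem, which is stated there.

## 2. Bounding $S_E(j,k)$ when the ranks are bounded

From now on $D$ is square-free. Implied constants may depend on $f$, $j$ and $k$.

Suppose $P=(x,y)\in E^{(D)}(\mathbf{Q})$ and $2P\ne O$. Write $x=u/v$ in lowest terms, with $v$ of the same sign as $y$, and put $\omega_P=(u,v)$ and $t_P=v^2|y|$. Then
$$F(\omega_P)=Dt_P^2, \tag{1}$$
and $t_P$ is a positive integer because $D$ is square-free. The map $P\mapsto\omega_P$ is a bijection from these points onto $\{\omega\in\Psi:s(F(\omega))=D\}$. So, writing $h(P)=h(x)$ for an affine point $P=(x,y)$ and $h(O)=1$,
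$$S_E(j,k)=\sum_D|D|^{-k}Z_D(j),\qquad\text{where}\quad Z_D(j)=\sum_{\substack{P\in E^{(D)}(\mathbf{Q})\\2P\ne O}}h(P)^{-j}. \tag{2}$$

Embed $E^{(D)}(\mathbf{Q})$ in $E(\bar{\mathbf{Q}})$ by $(x,y)\mapsto(x,y\sqrt D)$, and let $\hat h$ be twice the canonical height on $E$ as defined in [8]. By [8, Theorem VIII.9.3] there is a constant $C$, independent of $D$, such that
$$|\hat h(P)-h(P)|\le C\qquad\text{for all }P\in E^{(D)}(\mathbf{Q}). \tag{3}$$
By the Mordell–Weil theorem and [8, §VIII.9], the torsion subgroup of $E^{(D)}(\mathbf{Q})$ is finite, and the quotient by it is a Euclidean lattice in which $\hat h$ is the square of the length.

**Lemma 2.** *Let $\Lambda$ be a Euclidean lattice of rank $r$ whose non-zero vectors have length at least $\rho>0$, and let $j>0$. The sum $\sum_{0\ne\lambda\in\Lambda}\|\lambda\|^{-2j}$ diverges if $r\ge2j$. If $r<2j$, it is at most $C_j\rho^{-2j}$, where $C_j$ depends only on $j$.*

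*Proof.* Suppose $r\ge 2j$, and fix a basis. For each $N\geq 1$, at least $N^{r-1}$ vectors have largest coordinate $N$ in absolute value, and they have length $O_\Lambda(N)$. Since $\sum N^{r-1-2j}$ diverges, so does our sum.

Suppose $r<2j$. The open balls of radius $\rho/2$ about the lattice points are disjoint. By comparing volumes, at most $(2^{n+2}+1)^r\le 2^{(n+3)r}$ vectors have length in $[2^n\rho,2^{n+1}\rho)$. So the sum is at most $8^r\rho^{-2j}\sum_{n\ge0}2^{n(r-2j)}$. This series converges, and only finitely many $r$ are less than $2j$. □

For fixed $D$, (3) shows that $h(P)/\hat h(P)$ lies between $1/2$ and $2$ for all but finitely many $P$. Hence Lemma 2 gives
$$Z_D(j)<\infty\iff\operatorname{rank}E^{(D)}(\mathbf{Q})<2j. \tag{4}$$

**Proposition 3.** *If $j>1$ and every $E^{(D)}(\mathbf{Q})$ has rank less than $2j$, then $S_E(j,1)<\infty$.*

*Proof.* If $2P\ne O$, then (1) gives $|D|\le|F(\omega_P)|\ll e^{4h(P)}$. By (3), there is a $D_0>1$ such that
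$$\hat h(P)\ge\tfrac15\log|D|\qquad\text{whenever }|D|>D_0\text{ and }2P\ne O.$$
For $|D|>D_0$ it follows that every torsion point is killed by $2$, so there are at most four of them. Also $\hat h\le(1+C)h$, by (3) and since $h\ge1$. Lemma 2, with $\rho^2=\frac15\log|D|$, now gives
$$Z_D(j)\ll(\log|D|)^{-j}\qquad(|D|>D_0).$$
The finitely many other $Z_D(j)$ are finite by (4). The proposition follows from (2), because $\sum_{n\ge2}n^{-1}(\log n)^{-j}$ converges. □

## 3. Comparing $Q_E(j,k)$, $R_E(j,k)$ and $S_E(j,k)$

This section reproves Lemma 12 of [6] and one inequality from each of its Propositions 10 and 13.

**Lemma 4.** *Let $\omega\in\Psi$ and let $t$ be a positive integer. A triple $(\alpha,d,d')\in\mathcal{S}$ with $dd'=t$ and $\omega\in\mathcal{L}_{\alpha,d,d'}$ exists if and only if $t^2\mid F(\omega)$, and it is then unique.*

*Proof.* Write $\omega=(u,v)$ and $F(\omega)=vG$. The integer $G=v^3f(u/v)$ is congruent to $u^3$ modulo $v$, so it is prime to $v$.

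Suppose such a triple is given. A prime dividing $d$ and $v$ would divide $u$, so $\gcd(d,v)=1$. Thus $d'=\gcd(t,v)$, $d=t/d'$ and $\alpha\equiv u/v\pmod{d^2}$, which proves uniqueness. Moreover $d'^2\mid v$ and $G\equiv v^3f(\alpha)\equiv0\pmod{d^2}$, so $t^2\mid F(\omega)$.

Conversely, if $t^2\mid vG$, then $t=dd'$ with $d^2\mid G$ and $d'^2\mid v$. Take $\alpha\equiv u/v\pmod{d^2}$. □

**Proposition 5.** *If $j>0$ and $k\ge1$, then*
$$Q_E(j,k)\ll R_E(j,k)\ll S_E(j,k)\le S_E(j,1).$$

*Proof.* Consider a term of $Q_E(j,k)$, and write $t=dd'$ and $\omega=(u,v)=\omega_{\alpha,d,d'}$. By Lemma 4, the pair $(\omega,t)$ indexes a term of $R_E(j,k)$, and distinct triples give distinct pairs. Two of the $(t+1)^2$ integer points of $[0,t]^2$ are congruent modulo $\mathcal{L}_{\alpha,d,d'}$. Hence $\|\omega\|\le\sqrt2\,t$, and so $h(u/v)\ll\max(1,\log t)$. Together with $|F(\omega)|\ll\|\omega\|^4$, this proves the first inequality term by term.

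Next let $\omega\in\Psi$, and write $F(\omega)=Dm^2$ with $D=s(F(\omega))$ and $m\geq 1$. Then
$$\sum_{t^2\mid F(\omega)}\frac{t^{2k}}{|F(\omega)|^k}=|D|^{-k}\sum_{t\mid m}(t/m)^{2k}\le\zeta(2k)\,|D|^{-k}.$$
This proves the second inequality. The third is clear. □

## 4. Relating $Q_E(j,k)$ to a single twist

**Proposition 6.** *If $j>0$ and some $E^{(D)}(\mathbf{Q})$ has rank at least $2j$, then $Q_E(j,k)=\infty$ for every $k\geq 1$.*

*Proof.* Fix such a $D$, and a point $P_0\in E^{(D)}(\mathbf{Q})$ of infinite order. In this proof, implied constants may also depend on $D$ and $P_0$.

On the compact group $E^{(D)}(\mathbf{R})$, define
$$\theta(x,y)=\frac{|f(x)|}{(1+x^2)^2},\qquad\theta(O)=0.$$
This function is continuous, and it vanishes exactly at the points killed by $2$. So $\theta(P)$ and $\theta(P+P_0)$ never vanish together. By compactness, the larger of the two is always at least some fixed $\varepsilon>0$. Thus
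$$E^{(D)}(\mathbf{Q})=\mathcal{G}\cup\{P-P_0:P\in\mathcal{G}\},\qquad\text{where}\quad\mathcal{G}=\{P\in E^{(D)}(\mathbf{Q}):\theta(P)\ge\varepsilon\}.$$
From (3) and $\hat h(P)\le2\hat h(P-P_0)+2\hat h(P_0)$ we get $h(P)\ll h(P-P_0)$. Therefore, by (4),
$$\sum_{P\in\mathcal{G}}h(P)^{-j}\gg\sum_{P\in\mathcal{G}}\left(h(P)^{-j}+h(P-P_0)^{-j}\right)\ge Z_D(j)=\infty. \tag{5}$$

Let $P\in\mathcal{G}$. By (1), $\theta(P)=|F(\omega_P)|/\|\omega_P\|^4=|D|t_P^2/\|\omega_P\|^4$. Since $\theta$ is bounded and $\theta(P)\ge\varepsilon$,
$$\|\omega_P\|^2\ll t_P\ll\|\omega_P\|^2. \tag{6}$$
In particular $\|\omega_P\|<t_P$, apart from finitely many $P$, which we discard. By (1) and Lemma 4, $\omega_P$ lies in a lattice $\mathcal{L}_{\alpha,d,d'}$ with $dd'=t_P$.

We claim that $\omega_{\alpha,d,d'}=\pm\omega_P$. The lattice has index $t_P^2$, so any vector $\eta$ in it that is not proportional to $\omega_P$ satisfies
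$$t_P^2\le|\det(\omega_P,\eta)|\le\|\omega_P\|\,\|\eta\|.$$
This forces $\|\eta\|>t_P>\|\omega_P\|$. The remaining lattice vectors are integer multiples of $\omega_P$, because the coordinates of $\omega_P$ are coprime. This proves the claim.

Since $\pm\omega_P\in\Psi$, the triple $(\alpha,d,d')$ contributes a term to $Q_E(j,k)$. By (6), that term is
$$\frac{t_P^{2k}}{\max(1,\log t_P)^j\,\|\omega_P\|^{4k}}\gg h(P)^{-j}.$$
By the claim, each triple arises from at most two points $P$. So $Q_E(j,k)$ diverges by (5). □

## 5. Constructing a twist of rank at least two

It remains to see that (a) forces $j>1$. A point and its double give two points on the same twist. We make an independent pair from them by drawing one tangent line, and we test independence with differentials, as Mestre does in [4].

**Proposition 7.** *There is a $D$ such that $E^{(D)}(\mathbf{Q})$ has rank at least $2$.*

*Proof.* After translating $x$, we may assume $f(x)=x^3+Ax+B$, with $A,B\in\mathbf{Q}$ not both zero. Write the duplication map of $E$ as $(z,y)\mapsto(g(z),\tau(z)y)$. The functions $g,\tau\in\mathbf{Q}(z)$ are non-zero, and regular away from the roots of $f$. They satisfy
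$$f(g)=\tau^2f(z),\qquad g'=2\tau, \tag{7}$$
the latter because duplication multiplies $dx/y$ by $2$. Define elements of $\mathbf{Q}(z)$ by
$$\mu=\frac{f'(z)}{f'(g)},\qquad\xi=\frac{3(\tau^2\mu^2g-z)}{1-\tau^4\mu^3},\qquad X=z+\xi,\qquad Y=g+\tau^2\mu\xi.$$

Let $z_0$ be any of the six $x$-coordinates of the points of order $4$ on $E$. Then $f(z_0)\ne0$, $\tau(z_0)=0$, and $e=g(z_0)$ is a simple root of $f$. So $\mu$ is regular at $z_0$, and the denominator of $\xi$ takes the value $1$ there. Each of $X+2z$ and $Y-g$ is $\tau^2$ times a function regular at $z_0$. Hence
$$X(z_0)=-2z_0,\qquad X'(z_0)=-2,\qquad Y(z_0)=e. \tag{8}$$
In particular $X$ is not constant, so $f(X)\ne0$. Expanding in powers of $\xi$ and using (7) gives
$$f(Y)-\tau^2f(X)=\tau^2\xi^2\left(3(\tau^2\mu^2g-z)-(1-\tau^4\mu^3)\xi\right)=0.$$
Thus $P_1=(X,1)$ and $P_2=(Y,\tau)$ lie on the elliptic curve $\mathcal{E}:f(X)y^2=f(x)$ over $\mathbf{Q}(z)$.

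Differentiate $f(Y)=\tau^2f(X)$ and $f(g)=\tau^2f(z)$, divide by $\tau$, and evaluate at $z_0$. By (7) and (8), the results are
$$f'(e)\,(Y'/\tau)(z_0)=2\tau'(z_0)f(-2z_0),\qquad 2f'(e)=2\tau'(z_0)f(z_0).$$
Since $f'(e)\neq 0$, we obtain
$$(Y'/\tau)(z_0)=2f(-2z_0)/f(z_0). \tag{9}$$

Now suppose $mP_1+nP_2=O$ with $m,n\in\mathbf{Z}$. Let $w=\sqrt{f(X)}$. The points $P_1,P_2$ correspond to the maps $(X,w)$ and $(Y,\tau w)$ from the curve with function field $\bar{\mathbf{Q}}(z,w)$ to $E$. The pull-back of the invariant differential $dx/y$ is additive in the map, so $mX'+nY'/\tau=0$. By (8) and (9), all six values $z_0$ are roots of
$$mf(z)-nf(-2z)=(m+8n)z^3+(m+2n)Az+(m-n)B.$$
This polynomial is therefore zero. Since $A$ and $B$ are not both zero, $m=n=0$. So $P_1$ and $P_2$ are independent.

Néron's theorem ([5]; see [7, §11.1]) says that for any elliptic curve $\mathcal{E}$ over $\mathbf{Q}(z)$, there are infinitely many $z_1\in\mathbf{Q}$ such that the fiber $\mathcal{E}_{z_1}$ is an elliptic curve and the specialization homomorphism $\mathcal{E}(\mathbf{Q}(z))\to\mathcal{E}_{z_1}(\mathbf{Q})$ is injective. Choose such a $z_1$ that is neither a zero nor a pole of $f(X)$, and take $D=s(f(X(z_1)))$. □

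*Proof of Theorem 1.* Since $E^{(n)}\cong E^{(s(n))}$ for every non-zero integer $n$, condition (a) need only be checked for square-free $D$.

Assume (a). Proposition 7 gives $j>1$, so Propositions 3 and 5 give (c), (e) and (g). These imply (b), (d) and (f), respectively. By Proposition 5, (b) implies (d) and (d) implies (f). By Proposition 6, (f) implies (a). □

## 6. Further remarks

**Remark 8.** Section 5 is needed only for the endpoint $k=1$. The estimates for $Z_D(j)$ in Proposition 3 hold under (a) for every $j>0$, and by (2) they make $S_E(j,k)$ converge for all $k>1$. If the modular invariant of $E$ is not $0$ or $1728$, then §5 can also be replaced by a citation of [4], as in [6].

**Remark 9.** The statement of Proposition 7 is usually attributed to Mestre, and we claim no priority for it; see also [9, Corollary 3]. For the invariants $0$ and $1728$, however, the curves over $\mathbf{Q}$ fall into infinitely many families of quadratic twists, and [4] does not treat every family. This is why we included a proof.

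Geometrically, $(X,Y)$ is the point where the tangent at $(z,g)$ to the plane cubic $f(x_2)=\tau^2f(x_1)$ meets the cubic again. Such cubics form a well-known pencil on the Kummer surface of $E\times E$. Rational points on this surface were studied by Kuwata and Wang [3], and Gvirtz [2] used chords and tangents on this pencil to propagate them.
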